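\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cD}{\overline{D}}
\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Qu}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Points exposed by analytic functionals]{Points in the ball of the
Bergman space exposed by analytic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points of the unit ball of the Bergman space $A^p$,
$1\le p<\infty$, that are exposed by a function holomorphic on the closed disc.
Their inner factors are finite Blaschke products, which settles the finiteness
problem arising from the work of Khavinson and Stessin. For $p\ge2$, a point
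exposed by a polynomial of degree $N$ has at most $N$ zeros. For $p$ near $1$
this bound is false.
\end{abstract}
\maketitle

\section{Introduction.}
The shape of the unit ball of a Banach space is reflected in the correspondence
between its boundary points and the functionals that support it there. For the
Hardy spaces of the unit disc $D$ this correspondence is classical. A
functional that depends only on the first $N+1$ Taylor coefficients attains its
norm on $H^p$ at a function $BQ^{2/p}$, where $B$ is a Blaschke product and $Q$
a polynomial, both of degree at most $N$; see \cite[Chapter 8]{duren}. Here we
take up the same question for the Bergman spaces $A^p$.

For $p=1$, Beneker and Wiegerinck \cite{bw} started from the point and studied
its functional. They found that a normalized power of $1-z$ is exposed by a
continuous function if the exponent is even, but not if it is odd. The passage
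from the functional to the point is a nonlinear problem. For $1<p<\infty$ and
rational kernels, Khavinson and Stessin \cite{ks} found the outer factor of the
solution; see also Ryabykh \cite{ry} and Ferguson \cite{fe}. There remains a
Blaschke factor, and as far as we know it has been an open problem whether this
factor is finite, even for polynomial kernels. The problem and partial results
are discussed in the survey of B\'en\'eteau and Khavinson \cite{bk}.

Our main result, Theorem \ref{th:main}, solves this problem for all
$1\le p<\infty$ and all kernels holomorphic on $\cD$. Such kernels expose
exactly the normalized functions $BG^{2/p}$ with $B$ a finite Blaschke product
and $G$ holomorphic on $\cD$ and zero-free in $D$. For $p=1$ these are the
functions holomorphic on $\cD$ whose zeros on the circle have even order. We
then count the zeros when the kernel is a polynomial of degree $N$. Their
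number is bounded in terms of $N$ and $p$ (Theorem \ref{th:uniform}). The Hardy
space bound $N$ holds for all $p\ge2$ (Theorem \ref{th:N}), but fails for $p$
near $1$ (Theorem \ref{th:counter}).

\section{The Bergman space $A^p$.}
Throughout, $1\le p<\infty$, $p'$ is the conjugate exponent, and
$$
 \gamma=2-2/p\in[0,2).
$$
We write $\TT=\partial D$ and $dA=dx\,dy/\pi$. The space $A^p$ consists of the
holomorphic functions in $L^p(D,dA)$; a general reference is \cite{hkz}. By
$H(\cD)$ we mean the functions holomorphic in some neighborhood of $\cD$, and
$M_p(r,g)$ is the $L^p$-mean of $g$ over $|z|=r$. Zeros are counted with
multiplicity. The Bergman projection of an integrable function $\psi$ is
$$
 P\psi(z)=\sum_{j\ge0}(j+1)z^j\int_D\psi(\zeta)\overline\zeta^{\,j}\,dA(\zeta).
$$

A function $G\in H(\cD)$ without zeros in $D$ can be written as $G=QU$, where
$Q$ is a polynomial with all its zeros on $\TT$ and $U\in H(\cD)$ has no zeros
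on $\cD$. For any polynomial $Q$ of degree at most $d$ without zeros in $D$, a
comparison of the linear factors gives
\begin{equation}\label{eq:doubling}
 |Q(\zeta)|\le|Q(z)|\Bigl(1+\frac{|\zeta-z|}{1-|z|}\Bigr)^d,
 \qquad z\in D,\ \zeta\in{\mathbb C}.
\end{equation}

\section{Exposed points and their kernels.}\label{S:kernels}
A nonzero function $k=\sum k_jz^j\in H(\cD)$ is the {\sl kernel} of the
functional
$$
 L(g)=\int_Dg\overline k\,dA=\sum_{j\ge0}\frac{g_j\overline{k_j}}{j+1},
 \qquad g=\sum g_jz^j .
$$
There are $r_0<1$ and $C_0$ such that the series defines $L(g)$ for every $g$
holomorphic on $|z|\le r_0$, and
\begin{equation}\label{eq:L}
 |L(g)|\le C_0\max_{|z|\le r_0}|g|.
\end{equation}
The following lemma is standard.

\begin{Lem}\label{lem:dual}
There is exactly one $f\in A^p$ of unit norm with $L(f)=\|L\|$. Among the
functions of unit norm it is characterized by the property that $k$ is a
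positive multiple of $P(|f|^{p-2}f)$.
\end{Lem}
\begin{proof}
Existence follows from (\ref{eq:L}), Montel's theorem and Fatou's lemma.
Uniqueness follows from the strict convexity of $A^p$ (for $p=1$ see
\cite[Lemma 2]{bw}). The Hahn--Banach theorem and the case of equality in
H\"older's inequality give
\begin{equation}\label{eq:EL}
 L(g)=\|L\|\int_Dg\mu\,dA\quad(g\in A^p),\qquad\text{where }\mu=|f|^p/f.
\end{equation}
This says that $k=\|L\|P\overline\mu$. Conversely, if $f$ has unit norm, the
functional $g\mapsto\int_D g\mu\,dA$ attains its norm at $f$.
\end{proof}

We say that $k$ {\sl exposes} $f$, and we always normalize $\|L\|=1$. For
example, by the Hahn--Banach theorem, the function of least norm with $N+1$
prescribed initial Taylor coefficients, not all zero, is a multiple of a point
exposed by a polynomial of degree at most $N$.

\begin{Th}\label{th:main}
A function $f\in A^p$ of unit norm is exposed by a kernel in $H(\cD)$ if and
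only if
$$
 f=B\,G^{2/p},
$$
where $B$ is a finite Blaschke product and $G\in H(\cD)$ has no zeros in $D$.
\end{Th}

We dispose of the easy direction at once. The other one occupies the next three
sections.

\begin{proof}[Proof of sufficiency]
Choose $r<1$ such that $B$, $1/B$ and $G$ are holomorphic on
$r\le|z|\le1/r$. For $r\le|z|<1$ put
$$
 v(z)=\frac{B(z)^{p/2}G(z)}{f(z)}\;
 \overline{\int_{1/\overline z}^{z}B^{p/2}G\,d\zeta},
$$
with the integral along the radius. The result does not depend on the branch of
$B^{p/2}$, and $\db v=|f|^p/f=\mu$. By (\ref{eq:doubling}),
$|v(z)|\le C(1-|z|)|G(z)|^\gamma$, so $v$ vanishes on $\TT$. Stokes' theorem
yields
$$
 \int_Dz^j\mu\,dA=\int_{|z|<r}z^j\mu\,dA-\frac1{2\pi i}\int_{|z|=r}z^jv\,dz
 =O(r^j).
$$
Hence $P\overline\mu\in H(\cD)$, and Lemma \ref{lem:dual} applies.
\end{proof}

\section{The outer factor.}\label{S:outer}
In this section $f$ is exposed by $k\in H(\cD)$. For $1<p<\infty$ the
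information on the boundary values of $|f|$ obtained below goes back to
\cite{ry}, \cite{ks} and \cite{fe}. We give a proof that includes $p=1$ and
that also yields a differential identity, on which the rest of the argument
depends. As in \cite{ks}, we solve $\db v=\mu$ with zero boundary values.

For $r_0<|z|<1$ define
$$
 v=v_0-R,\qquad v_0(z)=\int_D\frac{\mu(\zeta)}{z-\zeta}\,dA(\zeta),\qquad
 R(z)=L\Bigl(\frac1{z-\cdot}\Bigr).
$$
Since $\mu$ is locally bounded, $v_0$ is continuous and belongs to
$W^{1,2}_{\rm loc}(D)$. The function $R$ is holomorphic. Consequently
\begin{equation}\label{eq:dbar}
 \db(fv)=|f|^p .
\end{equation}
The function $|f|^p$ is locally Lipschitz, with
$\partial|f|^p=\frac p2f'\mu$. Therefore
$\partial(fv_0)-\frac p2f'v_0$ is annihilated by $\db$, and so is holomorphic
in $D$. It follows that
\begin{equation}\label{eq:Phi}
 \Phi:=\partial(fv)-\tfrac p2f'v
\end{equation}
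is holomorphic for $r_0<|z|<1$.

To estimate $v$ we use the kernels
$$
 K_\ell(z,\zeta)=\frac1{z-\zeta}
 \Bigl(\frac{1-|z|^2}{1-\overline z\zeta}\Bigr)^\ell,\qquad \ell=0,1,2,\dots
$$
The difference $K_0-K_\ell$ is holomorphic in $\zeta$ on $\cD$. By
(\ref{eq:EL}) and (\ref{eq:L}), for $|z|\ge r_1:=(1+r_0)/2$,
\begin{equation}\label{eq:vK}
 v(z)=\int_DK_\ell(z,\zeta)\mu(\zeta)\,dA(\zeta)+O\bigl((1-|z|)^\ell\bigr).
\end{equation}
Moreover, $|1-\overline z\zeta|\ge\max(1-|z|,|z-\zeta|)$ implies
\begin{equation}\label{eq:K2}
 \int_D|K_2(z,\zeta)|\,dA(\zeta)\le C(1-|z|).
\end{equation}

\begin{Prop}\label{prop:outer}
We have $f=IG^{2/p}$, where $I$ is inner and $G\in H(\cD)$ has no zeros in $D$.
Near $\TT$,
\begin{equation}\label{eq:PhiG}
 \Phi(z)=z^{-2}\,G(z)\,\overline{G(1/\overline z)}.
\end{equation}
If $L(g)=\sum_i\sum_{j<n_i}c_{ij}\,g^{(j)}(b_i)$ is a finite sum with
$b_i\in D$, then $G=Q\big/\prod_i(1-\overline{b_i}z)^{n_i+1}$, where $Q$ is a
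polynomial of degree at most $\sum_i(n_i+1)-2$. In particular, if $k$ is a
polynomial of degree at most $N$, then so is $G$.
\end{Prop}
\begin{proof}
Let $f_r(z)=f(rz)$. By (\ref{eq:L}), $\|f_r\|\ge|L(f_r)|\ge1-C(1-r)$. Hence
$\int_{r<|z|<1}|f|^p\,dA=O(1-r)$. Integral means increase, so $f\in H^p$.

It follows that $M_{p'}(r,\mu)$ is bounded. The modulus of $K_2$ is unchanged
when both variables are rotated, so (\ref{eq:vK}), (\ref{eq:K2}) and
Minkowski's inequality give $M_{p'}(r,v)=O(1-r)$. Polynomials are dense in
$H^p$, so $(1-r)M_p(r,f')\to0$. Thus
\begin{equation}\label{eq:means}
 M_1(r,fv)\to0,\qquad M_1(r,f'v)\to0\qquad(r\to1).
\end{equation}
Using $z\partial-\overline z\db=-i\partial_\theta$ and (\ref{eq:dbar}), we
rewrite (\ref{eq:Phi}) as
$$
 z^2\Phi=|z|^2|f|^p-iz\,\partial_\theta(fv)-\tfrac p2z^2f'v .
$$
Take the $n$th Fourier coefficient on almost every circle $|z|=r$, integrate
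the middle term by parts, and let $r\to1$. By (\ref{eq:means}), the $n$th
Laurent coefficient $c_n$ of $z^2\Phi$ is the $n$th Fourier coefficient of
$|f|^p$ on $\TT$. In particular $c_n=\overline{c_{-n}}$. So $z^2\Phi$ is
holomorphic for $r_0<|z|<1/r_0$, and equals $|f|^p$ almost everywhere on $\TT$.

Being nonnegative on $\TT$, this function has there finitely many zeros, all of
even order. Dividing them out and taking logarithms, we see that the outer
function $G$ with $|G|^2=|f|^p$ on $\TT$ belongs to $H(\cD)$. This gives the
factorization of $f$ and (\ref{eq:PhiG}).

If $L$ is a finite sum as stated, $R$ is rational with a pole of order at most
$n_i$ at $b_i$. Let $\Pi=\prod(z-b_i)^{n_i+1}$ have degree $d$. Then $\Pi\Phi$
extends holomorphically to $\cD$. The Fourier coefficients of the nonnegative
function $|\Pi G|^2=z^2\,\overline\Pi\,\Pi\Phi$ on $\TT$ therefore vanish below
the index $2-d$, hence also above $d-2$. The Fej\'er--Riesz theorem now gives
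the form of $G$. A polynomial kernel corresponds to $b_1=0$, $n_1=N+1$.
\end{proof}

\begin{Lem}\label{lem:v}
Write $G=QU$, where $Q$ is a polynomial of degree at most $d$ and
$U\in H(\cD)$ has no zeros on $\cD$. Then
$$
 |v(z)|\le C(1-|z|)\,|G(z)|^\gamma,\qquad r_1\le|z|<1,
$$
where $C$ depends only on $p$, $r_0$, $C_0$, $d$ and $U$.
\end{Lem}
\begin{proof}
By (\ref{eq:doubling}),
$|G(\zeta)|\le C|G(z)|\bigl(|1-\overline z\zeta|/(1-|z|)\bigr)^d$ for
$z,\zeta\in D$. Since $|\mu|\le|G|^\gamma$ and $\gamma<2$, we get
$|K_{2d+2}(z,\zeta)\mu(\zeta)|\le C|G(z)|^\gamma|K_2(z,\zeta)|$. Also
$\sup_D|G|\ge1$, because $\|f\|=1$, and so $|G(z)|\ge c(1-|z|)^d$. Now use
(\ref{eq:vK}) with $\ell=2d+2$, and (\ref{eq:K2}).
\end{proof}

\section{A problem in the half-plane.}\label{S:half}
We are going to magnify $f$ near the circle. In this section we study the
equations that appear in the limit. First we record a form of Green's formula.

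\begin{Lem}\label{lem:green}
Let $S$ be subharmonic in a disc or a half-plane. Let $\Psi\ge0$ be $C^2$ on
the closure, have compact support, and vanish on the boundary together with its
gradient. If $S$ is bounded on the support of $\Psi$, then
$\int\Psi\,\Delta S=\int S\,\Delta\Psi$.
\end{Lem}
\begin{proof}
Let $\beta$ be smooth and increasing, with $\beta=0$ on $[0,1]$ and $\beta=1$
on $[2,\infty)$. Let $\rho$ be the distance to the boundary. The identity holds
for $\beta(\rho/\varepsilon)\Psi$. As $\Psi=O(\rho^2)$ and
$\nabla\Psi=O(\rho)$, the Laplacians of these functions are uniformly bounded.
Let $\varepsilon\to0$, using monotone convergence on the left and dominated
convergence on the right.
\end{proof}

Let $\HH=\{u=x+iy:y>0\}$, and let $Q$ be a polynomial without zeros in $\HH$.
A {\sl $Q$-pair} $(I,v)$ consists of a holomorphic function $I$ and a
measurable function $v$ on $\HH$ such that
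$$
 |I|\le1,\qquad |v|\le Cy\,|Q|^\gamma\quad\text{for some }C,
$$
and such that $f=IQ^{2/p}$ satisfies, in the sense of distributions,
\begin{equation}\label{eq:pair}
 \db(fv)=|f|^p,\qquad
 \partial(fv)-\tfrac p2f'v=-Q(u)\,\overline{Q(\overline u)}.
\end{equation}
The second equation shows that $I$ cannot vanish identically.

The next proposition is the heart of the proof of Theorem \ref{th:main}. It
rests on a monotonicity formula, in the spirit of the one that Weiss
\cite{weiss} introduced for the obstacle problem.

\begin{Prop}\label{prop:liouville}
Let $Q=c(u-u_0)^m$, with $c\ne0$, $u_0$ real and $m\ge0$. Then for every
$Q$-pair $(I,v)$ the function $I$ is a unimodular constant.
\end{Prop}
\begin{proof}
After a translation, and after multiplying $f$ and $v$ by constants, we may
take $Q=u^m$. Put $n=m+1$ and $w=fv$, so that $|w|\le Cy|u|^{2m}$.

Suppose first that $I$ is a constant $a$. Let
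$$
 w_0=\tfrac1n\,u^m(\overline u^{\,n}-u^n).
$$
By (\ref{eq:pair}), $w-|a|^pw_0$ is holomorphic. It tends to zero on the real
axis, so it vanishes. The left side of the second equation in (\ref{eq:pair})
is then $\partial w-mw/u=-|a|^pu^{2m}$. We conclude:
\begin{equation}\label{eq:const}
 \text{if $I$ is constant, then $|I|=1$ and $w=w_0$.}
\end{equation}

Now consider any $Q$-pair. For $\lambda>0$ the functions
$I_\lambda(u)=I(\lambda u)$ and $v_\lambda(u)=\lambda^{-1-m\gamma}v(\lambda u)$
form a $Q$-pair with the same constant $C$, and
$w_\lambda(u)=\lambda^{1-2n}w(\lambda u)$. Every sequence of these pairs has a
subsequence along which $I_\lambda$ converges locally uniformly and
$v_\lambda/(y|u|^{m\gamma})$ converges weak$^*$ in $L^\infty(\HH)$. The
equations (\ref{eq:pair}) are linear in $v$, so the limit is again a $Q$-pair.

Write $u=re^{i\phi}$ and $\Psi=\sin^2n\phi$. Then
$\Delta\Psi=2n^2r^{-2}\cos2n\phi$, and therefore
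$$
 |I|^p\Delta\Psi=2n^2\Re\bigl(u^{-2n}|f|^p\bigr)=2n^2\Re\db\bigl(u^{-2n}w\bigr).
$$
Let $\chi\ge0$ be a smooth function of $r$ with compact support in
$(0,\infty)$. The gradients of $\chi$ and $\Psi$ are orthogonal. Lemma
\ref{lem:green} and an integration by parts, which has no boundary term because
$w=O(y)$, give
\begin{equation}\label{eq:mono}
 \int_\HH\chi\Psi\,\Delta|I|^p
 =\int_\HH|I|^p\,\Psi\,\Delta\chi-2n^2\Re\int_\HH u^{-2n}w\,\db\chi .
\end{equation}
Fix a smooth decreasing function $\eta(r)$, equal to $1$ for $r\le1$ and to $0$
for $r\ge2$. Let $E(I,v)$ be the right side of (\ref{eq:mono}) with $\eta$ in
place of $\chi$. These integrals extend over $1\le r\le2$ only. Hence
$E(I_\lambda,v_\lambda)$ is bounded in $\lambda$, and $E$ is continuous under
the convergence described above. With $\chi=\eta(r/\Lambda)-\eta(r/\lambda)$,
$\lambda<\Lambda$, formula (\ref{eq:mono}) becomes
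\begin{equation}\label{eq:mono2}
 \int_\HH\bigl(\eta(r/\Lambda)-\eta(r/\lambda)\bigr)\Psi\,\Delta|I|^p
 =E(I_\Lambda,v_\Lambda)-E(I_\lambda,v_\lambda).
\end{equation}

The positive measure $\Psi\,\Delta|I|^p$ thus has finite mass. So the measures
$\Psi\,\Delta|I_\lambda|^p$ tend to zero on compact subsets of $\HH$, both as
$\lambda\to0$ and as $\lambda\to\infty$. For any limit $J$ of $I_\lambda$ in
either regime, $|J|^p$ is harmonic on the open set $\{\Psi>0\}$. As
$\Delta|J|^p=p^2|J|^{p-2}|J'|^2$ where $J\ne0$, the function $J$ is constant.
By (\ref{eq:const}), $E$ takes one and the same value on all these limit pairs.

Let $\lambda\to0$ and $\Lambda\to\infty$ in (\ref{eq:mono2}). We obtain
$\int_\HH\Psi\,\Delta|I|^p=0$. Hence $I$ is constant, and (\ref{eq:const})
finishes the proof.
\end{proof}

\section{The inner factor.}\label{S:inner}
We return to the disc. With a view to section \ref{S:I}, we allow the function
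to vary as we magnify.

\begin{Lem}\label{lem:blowup}
Let $f_j=I_jG_j^{2/p}$ be as in Proposition \ref{prop:outer}. Assume either
that the $f_j$ are all equal, or that their kernels are polynomials of degree
at most $N$. Let $z_j=(1-t_j)\xi_j$, with $\xi_j\in\TT$, $t_j>0$ and $t_j\to0$,
and put
$$
 \varphi_j(u)=\xi_j(1+it_ju),\qquad\text{so that }\varphi_j(i)=z_j .
$$
Along a subsequence, the functions $(G_j\circ\varphi_j)/G_j(z_j)$ converge to a
polynomial $Q$, and $I_j\circ\varphi_j$ converges locally uniformly in $\HH$ to
the first member $I$ of a $Q$-pair.
\end{Lem}
\begin{proof}
In both cases $G_j=Q_jU$, where $U$ is fixed and the polynomials $Q_j$ have
bounded degree. The constants in (\ref{eq:L}) are uniform too: in the second
case $|L_j(z^l)|\le1$, so we can take $r_0=1/2$ and $C_0=2^{N+1}$.

Locally uniformly in $u$, we have $(1-|\varphi_j(u)|)/t_j\to y$ and
$1/\overline{\varphi_j(u)}=\varphi_j(\overline u+o(1))$. Pass to a subsequence
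along which the zeros of $Q_j\circ\varphi_j$ converge on the Riemann sphere.
Then $(G_j\circ\varphi_j)/G_j(z_j)$ tends to a polynomial $Q$ with $Q(i)=1$.
The zeros of $Q$ are the finite limits of those zeros, and none lies in $\HH$.

Let $v_j$ and $\Phi_j$ be associated with $f_j$ as in section \ref{S:outer}.
With $\kappa_j=G_j(z_j)^{2/p}$ and $\tau_j=i\xi_jt_j$, set
$$
 \tilde f_j=\frac{f_j\circ\varphi_j}{\kappa_j},\qquad
 \tilde v_j=\frac{\kappa_j\,(v_j\circ\varphi_j)}{\overline{\tau_j}\,|\kappa_j|^p}.
$$
Equations (\ref{eq:dbar}) and (\ref{eq:Phi}) turn into
$$
 \db(\tilde f_j\tilde v_j)=|\tilde f_j|^p,\qquad
 \partial(\tilde f_j\tilde v_j)-\tfrac p2\tilde f_j'\tilde v_j
 =-\frac{\xi_j^2\,(\Phi_j\circ\varphi_j)}{|G_j(z_j)|^2}.
$$
By (\ref{eq:PhiG}) the last expression tends to
$-Q(u)\overline{Q(\overline u)}$. By Lemma \ref{lem:v},
$|\tilde v_j|\le Cy|Q|^\gamma+o(1)$ on compact subsets of $\HH$. It remains to
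take a locally uniform limit of $I_j\circ\varphi_j$ and a local weak$^*$ limit
of $\tilde v_j$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{th:main}]
Let $f=IG^{2/p}$ be exposed by $k\in H(\cD)$, and let $|z_j|\to1$. Apply Lemma
\ref{lem:blowup} with $f_j=f$. The zeros of $G$ on $\TT$ form a fixed finite
set. At most one of them stays at a finite distance after magnification, and
its limit is real. So $Q=c(u-u_0)^m$ with $u_0$ real and $m\ge0$. By
Proposition \ref{prop:liouville}, $|I(z_j)|\to1$ along a subsequence.

Since the sequence was arbitrary, $|I(z)|\to1$ as $|z|\to1$. Thus $I$ is a
finite Blaschke product.
\end{proof}

For $p=1$ the theorem shows that the distinction between even and odd powers in
\cite{bw} is an instance of a general fact. Let $(A^1)^\perp$ be the set of
$\psi\in L^\infty$ with $P\psi=0$.

\begin{Cor}
For $f\in A^1$ of unit norm, $f/|f|$ belongs to $(A^1)^\perp+H(\cD)$ if and
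only if $f\in H(\cD)$ and every zero of $f$ on $\TT$ has even order. If $f$ is
exposed by a rational kernel with no poles on $\cD$ that represents a finite
combination of point evaluations of $g$ and its derivatives, then $f$ is
rational.
\end{Cor}
\begin{proof}
The condition on $f/|f|$ says that $P(f/|f|)\in H(\cD)$. The condition on $f$
says that $f=BG^2$ as in Theorem \ref{th:main}. For the last statement use the
form of $G$ in Proposition \ref{prop:outer}.
\end{proof}

All these points are strongly exposed, by \cite[Theorem 1]{bw}.

\section{Polynomial kernels, Part I.}\label{S:I}
Let the kernel be a polynomial of degree at most $N$. We now know that the
exposed point is $f=BQ^{2/p}$, where $Q$ is a polynomial of degree at most $N$
without zeros in $D$, and $B$ is a finite Blaschke product. How large can the
degree of $B$ be?

\begin{Th}\label{th:uniform}
The degree of $B$ is bounded by a constant depending only on $N$ and $p$.
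\end{Th}
\begin{proof}
Let $q_1,q_2,\dots$ be the zeros of $Q$, and let
$d_{il}=|q_i-q_l|+|q_i|-1$, where $i=l$ is allowed. For $K>1$ put
$$
 X_{il}=\bigl\{z\in D:\ |z-q_i|\le K(1-|z|),\quad d_{il}/K\le1-|z|\le Kd_{il}\bigr\}.
$$
We claim that, for some $K=K(N,p)$, every zero of $f$ lies in the disc
$|z|\le1-1/K$ or in one of the sets $X_{il}$.

If not, take $f_j$ and a zero $z_j$ of $f_j$ for which this fails with $K=j$,
and apply Lemma \ref{lem:blowup}. The limit $I$ vanishes at $i$. By Proposition
\ref{prop:liouville}, the limit polynomial has a nonreal zero or two distinct
zeros. In either case there are zeros $q_i,q_l$ of $Q_j$ for which
$|z_j-q_i|/t_j$ stays bounded and $d_{il}/t_j$ has a finite positive limit.
This contradicts the choice of $z_j$ for large $j$.

The zeros of $f$ are thus covered by at most $N^2+1$ sets whose hyperbolic
diameters are bounded in terms of $K$. Suppose that the number of zeros in such
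a set were unbounded. We would find $f_j$ with at least $j$ zeros within a fixed
hyperbolic distance of some point $z_j$. If $|z_j|\to1$ along a subsequence,
Hurwitz's theorem makes the limit $I$ in Lemma \ref{lem:blowup} vanish
identically, which is impossible. Otherwise a subsequence of $f_j$ tends to zero
locally uniformly. This contradicts
$1=L_j(f_j)\le2^{N+1}\max_{|z|\le1/2}|f_j|$.
\end{proof}

For $p\ge2$ we can determine the best constant. The kernel $z^N$ exposes a
multiple of $z^N$, so it cannot be less than $N$.

\begin{Th}\label{th:N}
If $p\ge2$, the degree of $B$ is at most $N$.
\end{Th}

In the Hardy space one varies $f$ by means of a rational function that is
positive on $\TT$. We use the same variation. Inside the disc its real part
need not be positive, and the next lemma compensates for this. The device of
integrating a Laplacian against a positive function that vanishes to second
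order on $\TT$ is familiar from the theory of contractive divisors \cite{dkss},
\cite{hkz}.

\begin{Lem}\label{lem:pos}
Let $Y$ be a polynomial of degree $n\ge1$ with all its zeros on $\TT$, such that
$T=Y^2/z^n$ is nonnegative on $\TT$. Let $\omega=|g_1|^\alpha|g_2|^2$, where
$\alpha\ge0$ and $g_1,g_2$ are nonzero functions in $H^\infty$. Then
$$
 \int_D|z|^{2n}\,\omega\,\Re T\,dA>0 .
$$
\end{Lem}
\begin{proof}
If $\zeta_1,\dots,\zeta_n$ are the zeros of $Y$, then
$$
 \sigma:=-\frac{zT'}T=\sum_{j=1}^n\frac{\zeta_j+z}{\zeta_j-z}
$$
has positive real part in $D$. So $\sigma$ has no zeros in $D$, and its zeros
on $\TT$ are simple. Put
$$
 \Psi=1-\cos(\arg T),\qquad S=|z|^{n+2}\,\omega\,|Y/\sigma|^2 .
$$
The function $S$ is subharmonic in $D$. Since $\arg T$ is locally harmonic,
with gradient of length $|\sigma/z|$, we have
$$
 S\,\Delta\Psi=|z|^{2n}\,\omega\,\Re T .
$$

Let $Z$ be the finite set consisting of $0$ and the zeros of $Y$ and of
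$\sigma$ in $\cD$. Away from $Z$, the function $\Psi$ is smooth on $\cD$ and
vanishes on $\TT$ with its gradient. Apply Lemma \ref{lem:green} to
$\chi_\varepsilon\Psi$, where $\chi_\varepsilon$ is a standard cutoff, equal to
$0$ within $\varepsilon$ of $Z$ and to $1$ beyond $2\varepsilon$.

The terms containing derivatives of $\chi_\varepsilon$ tend to zero. Indeed, at
distance about $\varepsilon$ from $0$ or from a zero of $Y$, we have $S=o(1)$,
$\Psi=O(1)$ and $\nabla\Psi=O(1/\varepsilon)$. At distance about $\varepsilon$
from a zero of $\sigma$, we have $S=O(\varepsilon^{-2})$ and
$\arg T=O(\varepsilon^2)$, so that $\Psi=O(\varepsilon^4)$ and
$\nabla\Psi=O(\varepsilon^3)$. Hence
$$
 \int_D|z|^{2n}\,\omega\,\Re T\,dA\ \ge\int_{D\setminus\{0\}}\Psi\,\Delta S .
$$
Off a discrete set, $\log S$ is harmonic and nonconstant, so
$\Delta S=S|\nabla\log S|^2>0$ almost everywhere. Also $\Psi>0$ almost
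everywhere. The right side is therefore positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:N}]
Suppose that $f$ has $n=N+1$ zeros $a_1,\dots,a_n$ in $D$. Let
$$
 \Pi=\prod(z-a_j),\qquad\Pi^*=\prod(1-\overline{a_j}z),\qquad
 T=\frac{\Pi\,\Pi^*}{z^n}.
$$
The function $f/T$ belongs to $z^{N+1}A^p$, so it is annihilated by $L$. By
(\ref{eq:EL}),
\begin{equation}\label{eq:zero}
 0=\Re\int_D\frac{|f|^p}T\,dA=\int_D|z|^{2n}\,\omega\,\Re T\,dA,\qquad
 \omega=|f|^{p-2}\Bigl|\frac f{\Pi\,\Pi^*}\Bigr|^2 .
\end{equation}
Since $p\ge2$ and $f$ is bounded, $\omega$ is as in Lemma \ref{lem:pos}. Now
$$
 T=\frac{Y_1^2}{z^n}+\frac{Y_2^2}{z^n},\qquad
 Y_1=\frac{\Pi+\Pi^*}2,\quad Y_2=\frac{\Pi-\Pi^*}{2i}.
$$
The zeros of $Y_1$ and $Y_2$ are the points where the Blaschke product
$\Pi/\Pi^*$ equals $-1$ and $1$. So each has $n$ zeros, all on $\TT$. On $\TT$
the two summands of $T$ are the squares of the real and imaginary parts of
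$z^{-n/2}\Pi$. By Lemma \ref{lem:pos} both contribute a positive amount to
(\ref{eq:zero}), a contradiction.
\end{proof}

\section{Polynomial kernels, Part II.}
Theorem \ref{th:N} and the Hardy space theory suggest that the bound $N$ holds
for every $p$. It does not.

\begin{Th}\label{th:counter}
There are $N$, a polynomial $k$ of degree at most $N$, and $p_1>1$, such that
for $1\le p<p_1$ the point of $A^p$ exposed by $k$ has at least $N+1$ zeros in
$D$.
\end{Th}

The example for $p=1$ will be the square of a polynomial.

\begin{Lem}\label{lem:square}
Let $F$ be a polynomial of degree at most $N+1$, and suppose that $h=F'$ has no
zeros on $\TT\cup\{0\}$. Assume that for every zero $a\in D$ of $h$, say of
order $m$,
$$
 F(z)-F(a)=O\bigl(|z-1/\overline a|^m\bigr)\qquad\text{as }z\to1/\overline a .
$$
Then $h^2/\|h^2\|$ is exposed in $A^1$ by a polynomial of degree at most $N$.
\end{Lem}
\begin{proof}
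Let $v(z)=\overline{\bigl(F(z)-F(1/\overline z)\bigr)}\big/h(z)$. This function
vanishes on $\TT$, is bounded near the zeros of $h$ in $D$, and is
$O(|z|^{-N-1})$ at the origin. Away from these points $\db v=\overline h/h$. By
Stokes' theorem, $\int_Dz^j\,\overline h/h\,dA=0$ for $j>N$. Apply Lemma
\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
We first treat $p=1$. We shall give $h$ three zeros of high order $m$ in $D$,
and verify the conditions of Lemma \ref{lem:square} by Laplace's method.

\smallskip
{\sl The polynomial.} Let $\delta_0\le\delta\le2\delta_0$, with $\delta_0>0$
small, and
$$
 \tau(t)=t^3+3\delta^2t+\tfrac18,\qquad T(u)=\tau(u^2-1).
$$
The even polynomial $T$ has three zeros in the half-plane $\Re u>0$: one real
zero $\alpha\in(0,1)$ and a conjugate pair $a,\overline a$. Put
$\Pi(u)=(u+\alpha)(u+a)(u+\overline a)$. For large $m$, for $u_0$ real and
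$b\ge1$, the real polynomial
$$
 H(u)=\frac{T(u)^m}{\Pi(u)}\,(u-u_0)(u+b)
$$
has degree $N=6m-1$. It vanishes to order $m$ at $\alpha,a,\overline a$, and to
order at least $m-1$ at their negatives.

With $\varepsilon=m^{-2}$, substitute $z=(1-\varepsilon u)/(1+\varepsilon u)$.
The disc corresponds to $\Re u>0$, and the reflection $z\mapsto1/\overline z$ to
$u\mapsto-\overline u$. The function $h(z)=H(u)(1+\varepsilon u)^{-N}$ is a
polynomial in $z$ of degree at most $N$, and $h\,dz$ is a constant multiple of
$\Omega\,du$, where
$$
 \Omega(u)=H(u)(1+\varepsilon u)^{-N-2}.
$$
Note that $(1+\varepsilon u)^{-N-2}\to1$ locally uniformly as $m\to\infty$.
Suppose that we can arrange
\begin{equation}\label{eq:periods}
 u_0<0,\qquad\int_{-\alpha}^\alpha\Omega\,du=0,\qquad
 \int_{-\overline a}^{a}\Omega\,du=0 .
\end{equation}
The condition at $\overline a$ then follows by conjugation, so Lemma
\ref{lem:square} applies. As $h^2$ has $6m=N+1$ zeros in $D$, this will prove
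the theorem for $p=1$.

\smallskip
{\sl The real zero.} The first integral in (\ref{eq:periods}) vanishes if we
take for $u_0$ the mean of $u$ over $(-\alpha,\alpha)$ with respect to the
positive weight
$$
 \varrho(u)=|T(u)|^m\,\frac{u+b}{\Pi(u)}\,(1+\varepsilon u)^{-N-2}.
$$
Since $b>\alpha$ and $\Re a>0$, we have $\varrho(u)<\varrho(-u)$ for
$0<u<\alpha$. Hence $u_0<0$. On $[-\alpha,\alpha]$ the function $|T|$ attains
its maximum only at $0$. So $u_0\to0$ as $m\to\infty$, uniformly for
$(b,\delta)$ in compact sets. With this choice of $u_0$, the last condition in
(\ref{eq:periods}) reads
\begin{equation}\label{eq:J}
 J_+=-\overline{J_-},\qquad\text{where }J_\pm=\int_\alpha^a\Omega(\pm u)\,du .
\end{equation}

\smallskip
{\sl The complex zeros.} The critical points of $\tau$ are $\pm i\delta$, with
values $\frac18\pm2i\delta^3$. The segment from $\tau(i\delta)$ to $0$ has two
lifts under $\tau$ starting at $i\delta$. Together they form a smooth arc
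$\Gamma$, in $|t|<1$, joining two distinct zeros of $\tau$.

One of these zeros is the real one. Otherwise $\Gamma\cup\overline\Gamma$ would
be a Jordan curve, and $\tau$ would map its interior onto a bounded open set
with boundary contained in two segments issuing from $0$, which is impossible.
Label $a$ so that $u=\sqrt{1+t}$ carries $\Gamma$ to an arc from $\alpha$ to
$a$. On this arc $T/T(c)$ takes values in $[0,1]$, where $c=\sqrt{1+i\delta}$.
It has a single maximum, at $c$, and this maximum is nondegenerate.

Laplace's method gives
$$
 J_\pm=m^{-1/2}\,T(c)^m\,\beta(\delta)\bigl(\kappa(\pm c)+o(1)\bigr),\qquad
 \kappa(u)=\frac{u(u+b)}{\Pi(u)},
$$
uniformly for $(b,\delta)$ in compact sets. Here $\beta$ is continuous and does
not vanish. Therefore
$$
 -J_+/\overline{J_-}=e^{2im\arg T(c)}\,\Lambda(b,\delta)\,(1+o(1)),
$$
where $\Lambda$ is continuous, independent of $m$, and
$$
 |\Lambda(b,\delta)|=\frac{|c+b|}{|c-b|}\cdot\frac{|\Pi(-c)|}{|\Pi(c)|}>0 .
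$$
As $\delta\to0$, we have $c\to1$, and the second factor tends to a number in
$(0,1)$. So we can fix $\delta_0$ small, and then $b_1$ large, such that
$|\Lambda|>1$ for $b=1$ and $|\Lambda|<1$ for $b=b_1$.

For large $m$, take a continuous logarithm of $-J_+/\overline{J_-}$ on the
rectangle $[1,b_1]\times[\delta_0,2\delta_0]$. Its real part is positive on the
side $b=1$ and negative on the side $b=b_1$. Its imaginary part is
$2m\arg(\frac18+2i\delta^3)+O(1)$. For a suitable branch it is therefore
negative on the side $\delta=\delta_0$ and positive on the side
$\delta=2\delta_0$. By the Poincar\'e--Miranda theorem the logarithm vanishes
at some point of the rectangle. There (\ref{eq:J}) holds.

\smallskip
{\sl Exponents near $1$.} Let $k$ be the kernel of $f_1=h^2/\|h^2\|$, with
functional $L$, and let $f_p$ be the point of $A^p$ exposed by $k$. Then
$\|f_p\|_1\le1$ and $L(f_p)\ge L(f_1)/\|f_1\|_p$. The last quantity tends to
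$L(f_1)$ as $p\downarrow1$. By (\ref{eq:L}) and the uniqueness in Lemma
\ref{lem:dual}, $f_p\to f_1$ locally uniformly. By Hurwitz's theorem, $f_p$ has
at least $N+1$ zeros for $p$ close to $1$.
\end{proof}

Theorems \ref{th:N} and \ref{th:counter} leave a gap, which we have not been
able to close.

\begin{Qu}
For which $p\in(1,2)$ does every point of $A^p$ exposed by a polynomial of
degree $N$ have at most $N$ zeros?
\end{Qu}

\end{document}
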